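\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[Invariant measures for complex valued mKdV: a short proof]{A short proof of well-posedness and invariance of measures for complex valued mKdV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kenig, Nahmod, Pavlovi\'c, Staffilani and Visciglia proved that the weighted Gaussian measures attached to the higher conservation laws of the periodic complex valued mKdV are invariant, and that the Sobolev norms of almost every solution grow at most logarithmically. We give a short proof of their theorem which treats all the measures at once. The main point is that the error produced by frequency truncation can be estimated by the triangle inequality, with no use of Gaussian orthogonality or cancellation. The Cauchy theory is obtained from one normal form transformation.
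\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The results at a glance}

The cubic Schr\"odinger equation $i\p_tu+\p_x^2u=2|u|^2u$ on $\T=\R/2\pi\Z$ has infinitely many conserved energies. They are given by
\begin{equation}\label{rec}
E_j(u)=\Re\int_\T \bar u\,w_j\,dx,\qquad w_1=u,\qquad
w_{j+1}=-i\p_xw_j+\bar u\sum_{k=1}^{j-1}w_kw_{j-k}.
\end{equation}
Those of odd index have the form
\begin{equation}\label{odd}
E_{2l+1}(u)=\|\p_x^lu\|_{L^2}^2+R_l(u),\qquad R_0=0,\qquad R_1(u)=\int_\T|u|^4dx,
\end{equation}
where $R_l$ collects the terms of degree four and higher. The energy $E_4$ is the Hamiltonian of the complex valued modified Korteweg--de Vries equation (mKdV)
\begin{equation}\label{mkdv}
\p_tu=X(u):=-\p_x^3u+6|u|^2\p_xu,\qquad u(0)=u_0,\qquad (t,x)\in\R\times\T .
\end{equation}
It is classical that the $E_j$ Poisson commute \cite[Part One, \S I.4 and \S III.2]{FT}. In particular, if $dE_j(u)$ denotes the real differential of $E_j$ at $u$, then
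\begin{equation}\label{cons}
dE_j(u)[X(u)]=0\qquad\text{for all } j\ge1 \text{ and } u\in C^\infty(\T,\C).
\end{equation}
Apart from textbook analysis, \eqref{cons} is the only result that we use without proof.

Kenig, Nahmod, Pavlovi\'c, Staffilani and Visciglia \cite{KNPSV} proved two theorems about \eqref{mkdv}:
\begin{enumerate}[(i)]
\item unconditional local well-posedness in $H^s$ for $s>\frac43$;
\item their main result, the invariance of a weighted Gaussian measure attached to $E_{2n+1}$ for each $n\ge2$, together with an almost sure logarithmic bound on Sobolev norms.
\end{enumerate}
The purpose of this paper is to give elementary proofs of both.

\subsection{The deterministic result}

By a \emph{solution} of \eqref{mkdv} on an interval $I\ni0$ we mean a function $u\in\mathcal C(I,L^2)$ which is locally bounded in $H^1$ and satisfies
\begin{equation}\label{duh}
u(t)=e^{-t\p_x^3}u_0+6\int_0^te^{-(t-t')\p_x^3}\big(|u|^2\p_xu\big)(t')\,dt',\qquad t\in I.
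\end{equation}
This class contains the strong solutions of \cite{KNPSV}.

\begin{thm}\label{det}
Let $s\ge1$ and $u_0\in H^s$. Then \eqref{mkdv} has a solution $u\in\mathcal C(\R,H^s)$, and every solution with datum $u_0$ is a restriction of $u$.
\end{thm}

We write $\Phi(t)u_0=u(t)$. By uniqueness, $\Phi(t)$ is a group of bijections of $H^1$.

Global well-posedness in $H^1$, with uniqueness in an auxiliary space, goes back to Bourgain \cite{B93}; see Chapouto \cite{Ch21,Ch23} for the complex valued equation at low regularity. Unconditional uniqueness was proved for real valued solutions by Kwon and Oh \cite{KO} and by Molinet, Pilod and Vento \cite{MPV}, and for complex valued $H^1$ solutions on the line in \cite{KOVW}. The proof in \cite{KNPSV} combines commutator estimates with Bourgain's $L^6$ estimate on short time intervals.

We use instead the normal form method of Takaoka and Tsutsumi \cite{TT}, Babin, Ilyin and Titi \cite{BIT}, and Kwon and Oh \cite{KO}. In $H^1$ it needs only one transformation and one trilinear estimate. As in \cite{GLLO}, though for a different reason, no frequency threshold is needed to make the boundary term small.

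\subsection{The probabilistic result}

Let $(g_k)_{k\in\Z}$ be independent complex Gaussian variables with density $\pi^{-1}e^{-|z|^2}$. For an integer $n\ge2$, let $\mu_n$ be the law of
\begin{equation}\label{gauss}
\sum_{k\in\Z}\sigma_kg_ke^{ikx},\qquad \sigma_k=\big(2\pi(1+k^{2n})\big)^{-1/2}.
\end{equation}
Fix $\chi\in C_0^\infty(\R,\R)$ equal to $1$ on $(-1,1)$. For $R>0$ put $\chi_R=\chi(\cdot/R)$ and
\begin{equation}\label{rho}
F_{n,R}(u)=e^{-R_n(u)}\prod_{l=0}^{n-1}\chi_R\big(E_{2l+1}(u)\big),\qquad d\rho_{n,R}=F_{n,R}\,d\mu_n .
\end{equation}
The density is bounded (Lemma \ref{density}). We do not assume $\chi\ge0$, so $\rho_{n,R}$ may be a signed measure.

\begin{thm}\label{prob}
For each integer $n\ge2$ there is a Borel set $\Sigma$, contained in $H^s$ for every $s<n-\frac12$, with the following properties.
\begin{enumerate}[(i)]
\item $\mu_n(\Sigma)=1$.
\item If $u_0\in\Sigma$ and $1\le s<n-\frac12$, then $u(t)=\Phi(t)u_0$ belongs to $\mathcal C(\R,H^s)$, and there is $C=C(n,s,u_0)$ such that
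\[
\|u(t)\|_{H^s}\le C\sqrt{C+\ln(1+|t|)}\qquad\text{for all }t\in\R.
\]
\item For all $t\in\R$ we have $\Phi(t)\Sigma=\Sigma$, and $\rho_{n,R}(\Phi(t)A)=\rho_{n,R}(A)$ for every $R>0$ and every Borel set $A\subset\Sigma$.
\end{enumerate}
\end{thm}

The main theorem of \cite{KNPSV} is this statement for $\frac43<s<n-\frac12$, with a set that may depend on $s$. It is proved there in detail for $n=2$ and in outline for $n>2$. Lee, Pavlovi\'c, Staffilani and Visciglia \cite{LPSV} have since adapted that approach to the rougher case $n=1$, for a renormalized equation. We do not treat that case.

The general scheme is not new. Measures of the form \eqref{rho}, and their study through Liouville's theorem and approximately conserved energies, are due to Zhidkov \cite{Zh,ZhLN}. The idea of estimating the derivative of the energy only at time zero, on average over the Gaussian measure, is due to Tzvetkov and Visciglia \cite{TV2,TV3}. Deducing logarithmic bounds from invariance is Bourgain's idea \cite{B94}. Besides the Cauchy theory, our proof departs from \cite{KNPSV} in two places.
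\begin{enumerate}
\item The derivative of $E_{2n+1}$ along the truncated flow is a polynomial in the $g_k$. In \cite{KNPSV} its terms are classified by their pairings, and the worst class is handled by a cancellation. For $n>2$ this also requires the precise form of the leading quartic terms of $E_{2n+1}$. We show that the sum of the \emph{moduli} of all the terms already has expectation $O(1/N)$, where $N$ is the truncation parameter. It is then enough to count the derivatives in $E_{2n+1}$.
\item We prove invariance first, on all of $H^1$, and construct $\Sigma$ afterwards by applying the Borel--Cantelli lemma to single Fourier coefficients of the true flow. Thus no $H^s$ bounds on the truncated flows are needed for $s>1$, and $\Sigma$ is invariant by its definition.
\end{enumerate}

\subsection{Organization of the paper}

Theorem \ref{det} is proved in Section \ref{s2}. Section \ref{s3} contains the facts we need about the energies and the measures. The key estimate is in Section \ref{s4}, and Theorem \ref{prob} is deduced in Section \ref{s5}.

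\subsection{Notation}
\begin{itemize}
\item We write $\p=\p_x$, $\int f=\int_\T f\,dx$, $\jb{k}=(1+k^2)^{1/2}$ and $u=\sum_k\hat u_ke^{ikx}$. The Sobolev norms are $\|u\|_{H^s}^2=2\pi\sum_k\jb{k}^{2s}|\hat u_k|^2$. Hence $\|\hat u\|_{\ell^1}\le C\|u\|_{H^1}$ and $\|u\|_{H^1}^2\le E_1(u)+E_3(u)$.
\item For $N\ge1$, $\Pi_N$ is the projection onto the frequencies $|k|\le N$, $V_N$ is its range, and $\Pi_{>N}=I-\Pi_N$. Constants never depend on $N$.
\item For $s\ge0$, $H^s$ is a Borel subset of $L^2$ and its Borel $\sigma$-algebra is generated by the Fourier coefficients. So we may speak of Borel sets without naming the topology.
\end{itemize}

\section{Finite dimensional approximation and proof of Theorem \ref{det}}\label{s2}

Let $\Phi_N(t)$ be the flow on $V_N$ of the vector field
\[
X_N(u)=\Pi_NX(u)=X(u)-6\Pi_{>N}(|u|^2\p u).
\]
For $u\in V_N$ set $E^*_{j,N}(u)=dE_j(u)[X_N(u)]$. The differential of $\|\p^lu\|_{L^2}^2$ at $u\in V_N$ vanishes on the range of $\Pi_{>N}$. Therefore \eqref{odd} and \eqref{cons} give
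\begin{equation}\label{defect}
E^*_{2l+1,N}(u)=-6\,dR_l(u)\big[\Pi_{>N}(|u|^2\p u)\big].
\end{equation}
In particular $\Phi_N(t)$ conserves $E_1$, so it is defined for all $t$. The following proposition is all that Theorem \ref{prob} requires from this section.

\begin{prop}\label{flow}
For every $u_0\in H^1$ there is a solution $\Phi(t)u_0$ on $\R$, and every solution with datum $u_0$ is a restriction of it. For all $t\in\R$,
\begin{equation}\label{H1}
\|\Phi(t)u_0\|_{H^1}^2\le E_1(u_0)+E_3(u_0),
\end{equation}
and $\Phi_N(t)\Pi_Nu_0\to\Phi(t)u_0$ in $L^2$ as $N\to\infty$.
\end{prop}

\subsection{The normal form}

Given $k$, we parametrize the solutions of $k_1-k_2+k_3=k$ by
\[
k_1=k+a,\qquad k_2=k+a+b,\qquad k_3=k+b,\qquad a,b\in\Z,
\]
and define
\begin{equation}\label{B}
\widehat{B(f,g,h)}_k=\sum_{ab\ne0}\frac{\hat f_{k_1}\ol{\hat g_{k_2}}\hat h_{k_3}}{ab},\qquad B(u)=B(u,u,u).
\end{equation}

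\begin{lemma}\label{tri}
We have $\|B(f,g,h)\|_{H^1}\le C\|f\|_{L^2}\|g\|_{H^1}\|h\|_{H^1}$, and the $L^2$ norm may be placed on $g$ or on $h$ instead of $f$. These bounds remain true if each term in \eqref{B} is replaced by its modulus.
\end{lemma}

\begin{proof}
Let $k_j$ be the frequency of one of the two functions measured in $H^1$. Since $|k-k_j|\le|a|+|b|\le2|ab|$,
\[
\frac{\jb{k}}{|ab|}\le\frac{\jb{k_j}}{|ab|}+2 .
\]
The contribution of the constant $2$ is controlled by Young's inequality $\ell^2*\ell^1*\ell^1\subset\ell^2$. For the other term, use Cauchy--Schwarz in $(a,b)$ and the fact that $(k,a,b)\mapsto(k_1,k_2,k_3)$ is a bijection of $\Z^3$. For nonnegative sequences $\alpha,\beta,\gamma$ this gives
\[
\sum_k\Big(\sum_{ab\ne0}\frac{\alpha_{k_1}\beta_{k_2}\gamma_{k_3}}{|ab|}\Big)^2
\le\Big(\sum_{ab\ne0}\frac1{a^2b^2}\Big)\|\alpha\|_{\ell^2}^2\|\beta\|_{\ell^2}^2\|\gamma\|_{\ell^2}^2 .\qedhere
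\]
\end{proof}

Let $u$ be a solution. By \eqref{duh}, $e^{t\p^3}u(t)$ is locally Lipschitz in $L^2$, and $\frac d{dt}\|u\|_{L^2}^2=3\int\p|u|^4=0$ almost everywhere. Thus $M=\sum_k|\hat u_k|^2$ is constant in time. Let $\lambda_k=k^3+6Mk$, and let $S(t)$ be the Fourier multiplier $e^{it\lambda_k}$, which is an isometry of every $H^s$. Put
\begin{gather*}
G(u)=6(|u|^2-M)\p u,\qquad
\widehat{K(u)}_k=6i\Big(\sum_jj|\hat u_j|^2-k|\hat u_k|^2\Big)\hat u_k,\\
Q(u)=K(u)+B(G(u),u,u)+B(u,G(u),u)+B(u,u,G(u)).
\end{gather*}

\begin{lemma}\label{nf}
If $u$ is a solution and $z=u+B(u)$, then
\begin{align}
u(t)&=S(t)u_0+\int_0^tS(t-t')G(u(t'))\,dt',\label{nf1}\\
z(t)&=S(t)z(0)+\int_0^tS(t-t')Q(u(t'))\,dt'.\label{nf2}
\end{align}
\end{lemma}

\begin{proof}
Each $\hat u_k$ is locally Lipschitz in $t$ and satisfies $(\p_t-i\lambda_k)\hat u_k=\hat G_k$, where $G=G(u)$. This is \eqref{nf1}.

Fix $k$ and write $P_{a,b}=\hat u_{k_1}\ol{\hat u_{k_2}}\hat u_{k_3}$. By symmetry in $k_1$ and $k_3$, the $k$-th coefficient of $6|u|^2\p u$ is $3i\sum_{a,b}(k_1+k_3)P_{a,b}$. The terms with $a=0$ add up to $3i\sum_j(k+j)|\hat u_j|^2\hat u_k$, and so do those with $b=0$. Their common term is $6ik|\hat u_k|^2\hat u_k$. Hence
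\begin{equation}\label{a}
(\p_t-i\lambda_k)\hat u_k=3i\sum_{ab\ne0}(k_1+k_3)P_{a,b}+\widehat{K(u)}_k .
\end{equation}
On the other hand,
\[
\lambda_{k_1}-\lambda_{k_2}+\lambda_{k_3}-\lambda_k=k_1^3-k_2^3+k_3^3-k^3=-3ab(k_1+k_3).
\]
So for $ab\ne0$ the product rule gives
\begin{multline}\label{b}
(\p_t-i\lambda_k)\frac{P_{a,b}}{ab}=-3i(k_1+k_3)P_{a,b}\\
+\frac{\hat G_{k_1}\ol{\hat u_{k_2}}\hat u_{k_3}+\hat u_{k_1}\ol{\hat G_{k_2}}\hat u_{k_3}+\hat u_{k_1}\ol{\hat u_{k_2}}\hat G_{k_3}}{ab}.
\end{multline}
Integrate \eqref{a} and \eqref{b} in time against $e^{-it\lambda_k}$, sum \eqref{b} over $ab\ne0$, and add. The terms $3i(k_1+k_3)P_{a,b}$ cancel, and \eqref{nf2} remains. Summation and integration may be exchanged: by Lemma \ref{tri} and Young's inequality, the sums of the moduli are locally bounded in time.
\end{proof}

\subsection{Proof of Proposition \ref{flow}}

\emph{Uniqueness.} Let $u,v$ be solutions with the same datum on a compact interval, and put $w=u-v$. They have the same $M$ and stay in a bounded subset of $H^1$. On such a set $G:H^1\to L^2$ and $K:H^1\to H^1$ are Lipschitz. By Lemma \ref{tri}, so is $Q:H^1\to H^1$, and $\|B(u)-B(v)\|_{H^1}\le C\|w\|_{L^2}$. Using first \eqref{nf2} and then \eqref{nf1}, we find
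\[
\|w(t)\|_{H^1}\le C\|w(t)\|_{L^2}+C\Big|\int_0^t\|w\|_{H^1}dt'\Big|\le C\Big|\int_0^t\|w\|_{H^1}dt'\Big| .
\]
By Gronwall's inequality, $w=0$.

\smallskip
\emph{Existence and convergence.} For $u\in V_N$, formula \eqref{defect} with $l=1$ gives
\[
|E^*_{3,N}(u)|\le24\,\big\||u|^2\p u\big\|_{L^2}\big\|\Pi_{>N}(|u|^2u)\big\|_{L^2}\le CN^{-1}\|u\|_{H^1}^6 .
\]
Let $v_N(t)=\Phi_N(t)\Pi_Nu_0$ and $y_N=1+E_1(v_N)+E_3(v_N)$. Then $|y_N'|\le CN^{-1}y_N^3$, that is, $|(y_N^{-2})'|\le2CN^{-1}$. Consequently
\begin{equation}\label{y}
y_N(t)\to1+E_1(u_0)+E_3(u_0)\qquad\text{locally uniformly in }t.
\end{equation}
Thus on each $[-T,T]$ the sequence $v_N$ is bounded in $H^1$, and $\p_tv_N$ is bounded in $H^{-2}$. By interpolation and the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence which converges in $\mathcal C([-T,T],H^{3/4})$ for all $T$.

Let $u$ be such a limit. For each $t$ we have $v_N(t)\to u(t)$ uniformly in $x$ and weakly in $H^1$. Hence $|v_N|^2\p v_N\to|u|^2\p u$ weakly in $L^2$, with bounds locally uniform in $t$. Passing to the limit in the integral equation of each Fourier coefficient, we obtain \eqref{duh}. The bound \eqref{H1} follows from \eqref{y} and weak lower semicontinuity. By uniqueness all these limits agree, so the whole sequence converges.\qed

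\subsection{Proof of Theorem \ref{det}}

It remains to show that $u(t)=\Phi(t)u_0$ lies in $\mathcal C(\R,H^s)$ when $u_0\in H^s$. Here constants depend on $s$ and on the bound \eqref{H1}.

For $L\ge1$ let $\Lambda$ be the bounded Fourier multiplier with symbol $m(k)=\min(\jb{k},L)^{s-1}$. Let $k_*$ be one of $k_1,k_2,k_3$ with largest modulus. Then $m(k)\le3^{s-1}m(k_*)$, so in each trilinear sum we may move $\Lambda$ onto the factor of highest frequency. Young's inequality and Lemma \ref{tri} then give, in this order and uniformly in $L$,
\begin{gather*}
\|\Lambda G(u)\|_{L^2}\le C\|\Lambda u\|_{H^1},\qquad
\|\Lambda B(u)\|_{H^1}\le C\|\Lambda u\|_{L^2},\\
\|\Lambda Q(u)\|_{H^1}\le C\|\Lambda u\|_{H^1}+C\|\Lambda G(u)\|_{L^2}\le C\|\Lambda u\|_{H^1}.
\end{gather*}
(The $L^2$ norm in Lemma \ref{tri} is placed on the factor of highest frequency in $B(u)$, and on $G(u)$ in $Q(u)$.) As in the proof of uniqueness, \eqref{nf2} and \eqref{nf1} yield
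\[
\|\Lambda u(t)\|_{H^1}\le C\|u_0\|_{H^s}+C\Big|\int_0^t\|\Lambda u\|_{H^1}dt'\Big| .
\]
Applying Gronwall's inequality and letting $L\to\infty$, we get $\|u(t)\|_{H^s}\le Ce^{C|t|}\|u_0\|_{H^s}$.

It follows that $G(u)$ is locally bounded in $H^{s-1}$ and $Q(u)$ in $H^s$. By Lemma \ref{nf}, $u\in\mathcal C(\R,H^{s-1})$ and $z\in\mathcal C(\R,H^s)$. Since $\jb{k}\le3\jb{k_1}\jb{k_2}\jb{k_3}$, Lemma \ref{tri} also gives
\[
\|B(f)-B(g)\|_{H^s}\le C\|f-g\|_{H^{s-1}}\big(\|f\|_{H^s}+\|g\|_{H^s}\big)^2 .
\]
So $B(u)$ is continuous in $H^s$, and so is $u=z-B(u)$.\qed

\section{Weighted Gaussian measures}\label{s3}

From now on $n\ge2$ is fixed. We have $\mu_n(H^{n-1})=1$ because $\sum_k\jb{k}^{2n-2}\sigma_k^2<\infty$. The two lemmas below are standard; compare \cite{ZhLN} and \cite[Section 3]{KNPSV}.

\begin{lemma}\label{structure}
For $l\ge1$, $R_l(u)$ is the real part of a finite linear combination of integrals
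\begin{equation}\label{mono}
\int\prod_{i=1}^r\p^{\alpha_i}v_i,\qquad v_i\in\{u,\bar u\},\qquad r\ge4,\qquad\sum_{i=1}^r\alpha_i\le2l-2 .
\end{equation}
For $l\ge2$, $R_l$ extends to a continuous function on $H^{l-1}$ which is bounded on bounded sets.
\end{lemma}

\begin{proof}
Give weight one to each of $u$, $\bar u$ and $\p$. By induction in \eqref{rec}, every monomial of $w_j$ has weight $j$ and an odd number of factors, and the linear part of $w_j$ is $(-i\p)^{j-1}u$. So $\bar uw_{2l+1}$ has weight $2l+2$, and its monomials other than $\bar u(-i\p)^{2l}u$ have at least four factors. This proves \eqref{odd} and \eqref{mono}.

Let $l\ge2$. If some $\alpha_i$ exceeds $l-1$, move the excess onto the other factors by integration by parts. These then carry at most $l-1$ derivatives in total, so we may assume that all $\alpha_i\le l-1$. At most two of the $\alpha_i$ equal $l-1$. Estimating the two factors of highest order in $L^2$ and the others in $L^\infty$ shows that \eqref{mono} comes from a bounded multilinear form on $H^{l-1}$.
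\end{proof}

\begin{lemma}\label{density}
The function $e^{-R_n}$ is bounded on the set
\[
\Omega_R=\{u\in H^{n-1}:\ E_{2l+1}(u)\in\operatorname{supp}\chi_R\text{ for }0\le l\le n-1\}.
\]
Consequently $F_{n,R}$ is bounded and continuous on $H^{n-1}$.
\end{lemma}

\begin{proof}
The set $\Omega_R$ is bounded in $H^1$, since $\|u\|_{H^1}^2\le E_1+E_3$. If it is bounded in $H^{l-1}$ and $2\le l\le n-1$, then it is bounded in $H^l$, by Lemma \ref{structure} and $\|\p^lu\|_{L^2}^2=E_{2l+1}-R_l$. So it is bounded in $H^{n-1}$, and Lemma \ref{structure} with $l=n$ applies.
\end{proof}

Let $du$ be Lebesgue measure on $V_N$. By \eqref{gauss}, the law of $\Pi_Nu$ under $\mu_n$ is $\gamma_N(u)\,du$, where $\gamma_N(u)=Z_N^{-1}\exp(-\|u\|_{L^2}^2-\|\p^nu\|_{L^2}^2)$ and $Z_N$ is a normalizing constant. We define the measure $d\rho_{n,R,N}=p_N\,du$ on $V_N$ by
\begin{equation}\label{pN}
p_N=F_{n,R}\,\gamma_N=Z_N^{-1}e^{-E_1-E_{2n+1}}\prod_{l=0}^{n-1}\chi_R(E_{2l+1}).
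\end{equation}
The function $p_N$ is smooth and compactly supported.

\section{Almost invariance of $\rho_{n,R,N}$ under the truncated flow}\label{s4}

\begin{prop}\label{almost}
There is $C=C(n,R,\chi)$ such that, for every $t\in\R$ and every bounded Borel function $f$ on $V_N$,
\[
\Big|\int f\circ\Phi_N(t)\,d\rho_{n,R,N}-\int f\,d\rho_{n,R,N}\Big|\le\frac{C|t|}N\sup|f| .
\]
\end{prop}

This is a consequence of the following estimate, which is the heart of the proof.

\begin{prop}\label{key}
For $1\le l\le n$,
\[
\int\big|E^*_{2l+1,N}(\Pi_Nu)\big|\,d\mu_n(u)\le\frac{C_n}N .
\]
\end{prop}

\begin{proof}[Proposition \ref{key} implies Proposition \ref{almost}]
The derivative $\p/\p\hat u_k$ of the $k$-th coefficient of $X_N(u)$ is $ik^3+6i\sum_j(k+j)|\hat u_j|^2$, which is purely imaginary. So $X_N$ is divergence free, and $\Phi_N(t)$ preserves $du$. Hence
\[
\int (f\circ\Phi_N(t)-f)\,p_N\,du=\int f\,(p_N\circ\Phi_N(-t)-p_N)\,du .
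\]
Write the last difference as the time integral of its derivative, and use the invariance of $du$ again:
\[
\big\|p_N\circ\Phi_N(-t)-p_N\big\|_{L^1(du)}\le|t|\,\big\|dp_N[X_N]\big\|_{L^1(du)} .
\]
Now differentiate \eqref{pN}. The result vanishes outside $\Omega_R$, and $E^*_{1,N}=0$. So Lemma \ref{density} gives
\[
\big|dp_N[X_N]\big|\le C\gamma_N\sum_{l=1}^n|E^*_{2l+1,N}| .
\]
By Proposition \ref{key}, the integral of the right hand side is at most $C/N$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Let $c(k)=\sigma_k$ for $|k|\le N$ and $c(k)=0$ otherwise. Let $c^{*q}$ be the $q$-fold convolution of this even sequence.

\begin{lemma}\label{conv}
If $q\ge2$ and $|m|>N$, then
\[
c^{*q}(m)\le\frac{C_{n,q}}{N^n\,(|m|-N)} .
\]
\end{lemma}

\begin{proof}
We sum $c(k_1)\cdots c(k_q)$ over $k_1+\dots+k_q=m$. At the cost of a factor $q!$ we may assume $N\ge|k_1|\ge|k_2|\ge\dots\ge|k_q|$. Then
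\[
|k_1|\ge\frac Nq,\qquad|k_2|\ge\frac{|m|-|k_1|}{q}\ge\frac{|m|-N}q .
\]
The first inequality gives $c(k_1)\le CN^{-n}$, and $k_1$ is determined by the other indices. Since $n\ge2$, the sum over $k_2$ is at most $C/(|m|-N)$, and the sums over $k_3,\dots,k_q$ are bounded.
\end{proof}

Let $u=\sum_{|k|\le N}\sigma_kg_ke^{ikx}$ and $h=\Pi_{>N}(|u|^2\p u)$. By \eqref{defect}, $E^*_{2l+1,N}(u)=-6\,dR_l(u)[h]$. Differentiate \eqref{mono}, remove all derivatives from $h$ by integration by parts, and conjugate the terms that contain $\bar h$. This bounds $|E^*_{2l+1,N}(u)|$ by a finite linear combination of terms $|\int hY|$, where
\[
Y=\prod_{i=1}^q\p^{\alpha_i}v_i,\qquad v_i\in\{u,\bar u\},\qquad q\ge3,\qquad\sum_{i=1}^q\alpha_i\le2n-2 .
\]
We have $|\int hY|\le2\pi\sum_{|m|>N}|\hat h_m||\hat Y_{-m}|$. Expand both coefficients in terms of the $g_k$ and apply the triangle inequality. There are at most $2n-1$ derivatives in all, and each costs at most $N$. By H\"older's inequality, any product of $q+3$ of the variables $|g_k|$ has expectation at most $\E|g_0|^{q+3}$, whether or not the indices repeat. Therefore, by Lemma \ref{conv},
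\[
\E\Big|\int hY\Big|\le CN^{2n-1}\sum_{|m|>N}c^{*3}(m)\,c^{*q}(m)
\le\frac CN\sum_{|m|>N}\frac1{(|m|-N)^2}\le\frac CN .
\]
This proves Proposition \ref{key}.\qed

\begin{remark}
A convergent sum appears in place of a sum over $N$ comparable terms because of the two constraints $|k_i|\le N<|m|$. If all the other frequencies in a product are small, the largest one must lie close to $\pm N$. This is why no cancellation is needed.
\end{remark}

\section{Proof of Theorem \ref{prob}}\label{s5}

\subsection{Invariance of the measure}

By Proposition \ref{flow}, $\Phi(t)$ is a pointwise limit of continuous maps from $H^1$ to $L^2$, so it is Borel. Let $f$ be bounded and continuous on $L^2$. Proposition \ref{almost} says that
\[
\int\big[f(\Phi_N(t)\Pi_Nu)-f(\Pi_Nu)\big]F_{n,R}(\Pi_Nu)\,d\mu_n(u)\to0\qquad\text{as }N\to\infty.
\]
By Proposition \ref{flow} and Lemma \ref{density}, the integrand is uniformly bounded and converges at every $u\in H^{n-1}$. Dominated convergence gives $\int f\circ\Phi(t)\,d\rho_{n,R}=\int f\,d\rho_{n,R}$. Such functions $f$ determine finite signed Borel measures on $L^2$, and $\Phi(t)^{-1}=\Phi(-t)$. Hence
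\begin{equation}\label{inv}
\rho_{n,R}(\Phi(t)A)=\rho_{n,R}(A)\qquad\text{for all }t\in\R\text{ and all Borel sets }A\subset H^1 .
\end{equation}

\subsection{Construction of the invariant set of full measure}

For $u_0\in H^1$ write $u(t)=\Phi(t)u_0$. Put $\ell(k,t)=\ln(2+|k|+|t|)$ and define
\[
\Sigma=\Big\{u_0\in H^1:\ \sup_{k\in\Z,\ t\in\R}\frac{|\hat u_k(t)|}{\sigma_k\sqrt{\ell(k,t)}}<\infty\Big\}.
\]
The supremum may be taken over rational $t$, so $\Sigma$ is Borel.

\begin{proof}[Proof of (iii)]
Since $\ell(k,t+\tau)\le C_\tau\,\ell(k,t)$, the group property gives $\Phi(\tau)\Sigma\subset\Sigma$ for every $\tau\in\R$. Applying this to $-\tau$ gives equality. The rest is \eqref{inv}.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $u_0\in\Sigma$ and $s<n-\frac12$. Then
\[
\|u(t)\|_{H^s}^2\le C\sum_k\jb{k}^{2s-2n}\big(\ln(2+|k|)+\ln(1+|t|)\big)\le C\big(1+\ln(1+|t|)\big).
\]
In particular $\Sigma\subset H^s$. The series defining $\|u(t)\|_{H^s}^2$ converges locally uniformly in $t$, and each $\hat u_k$ is continuous. Hence $u\in\mathcal C(\R,H^s)$.
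\end{proof}

\begin{proof}[Proof of (i)]
Neither $\Sigma$ nor $\mu_n$ depends on $\chi$, so here we may take $\chi\ge0$. Fix $R$. We observe the $k$-th coefficient at the times $j\sigma_k$, $j\in\Z$. By \eqref{inv}, the boundedness of $F_{n,R}$, and the fact that $|g_k|>\lambda$ has probability $e^{-\lambda^2}$,
\[
\rho_{n,R}\Big\{u_0:\ |\hat u_k(j\sigma_k)|>\sigma_k\sqrt{3\ell(k,j)}\Big\}\le\frac C{(2+|k|+|j|)^3}.
\]
This is summable over $(j,k)\in\Z^2$. By the Borel--Cantelli lemma, for $\rho_{n,R}$-almost every $u_0$ there is $C=C(u_0)$ such that
\begin{equation}\label{grid}
|\hat u_k(j\sigma_k)|\le C\sigma_k\sqrt{\ell(k,j)}\qquad\text{for all }j,k\in\Z .
\end{equation}
By \eqref{duh} and \eqref{H1}, the functions $e^{-itk^3}\hat u_k(t)$ are Lipschitz on $\R$, with a constant that depends on $u_0$ but not on $k$. The same is then true of $|\hat u_k(t)|$. Given $k$ and $t$, choose $j$ with $|t-j\sigma_k|\le\sigma_k$ and $|j|\le|t|/\sigma_k$. Since $\sigma_k^{-1}\le C\jb{k}^n$, we have $\ell(k,j)\le C\ell(k,t)$. So \eqref{grid} gives
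\[
|\hat u_k(t)|\le|\hat u_k(j\sigma_k)|+C\sigma_k\le C\sigma_k\sqrt{\ell(k,t)} .
\]
Thus $\rho_{n,R}$-almost every $u_0$ lies in $\Sigma$. Equivalently, $\{F_{n,R}>0\}\setminus\Sigma$ is $\mu_n$-null. The sets $\{F_{n,R}>0\}$, $R=1,2,\dots$, cover $H^{n-1}$, and $\mu_n(H^{n-1})=1$. Hence $\mu_n(\Sigma)=1$.
\end{proof}

\end{document}
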